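# A short proof of the weighted variable-exponent inequalities for the Calderón operator and the Stieltjes transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cruz-Uribe, Dalmasso, Martín-Reyes and Ortega Salvador characterized the weights for which the Calderón operator, the Stieltjes transform and the maximal operator over the intervals $(0,b)$ are bounded on variable Lebesgue spaces. We prove their theorems, including the fractional case, by one short argument that uses only Young's inequality and geometric series. As a supplement, we determine exactly the exponents for which the characterization holds, which answers a question in their paper.

## 1. Introduction

Throughout, $0<\lambda\le1$ and $p$ is a measurable function on $(0,\infty)$ with
$$1<\inf p\le\sup p<\frac1{1-\lambda},$$
where the last bound is $\infty$ if $\lambda=1$. Define $q$ by $1/q=1/p-(1-\lambda)$, and let primes denote conjugate exponents. Then $p,q,p',q'$ are bounded, and $1/q+1/p'=\lambda$.

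All functions are measurable and nonnegative; signed functions are handled by taking absolute values. For an exponent function $r$, put
$$\|h\|_r=\inf\Big\{\tau>0:\int_0^\infty (h(x)/\tau)^{r(x)}\,dx\le1\Big\}.$$
A weight is a function $w$ with $0<w<\infty$ a.e. We write $w\in A_{p(\cdot),q(\cdot),0}$ if
$$[w]:=\sup_{b>0}\ b^{-\lambda}\,\|w\chi_{(0,b)}\|_q\,\|w^{-1}\chi_{(0,b)}\|_{p'}<\infty .$$

The Calderón operator, the Stieltjes transform and the maximal operator are
$$\mathcal C_\lambda f(x)=\int_0^\infty\frac{f(y)\,dy}{\max(x,y)^\lambda},\qquad S_\lambda f(x)=\int_0^\infty\frac{f(y)\,dy}{(x+y)^\lambda},\qquad N_\lambda f(x)=\sup_{b>x}\frac1{b^\lambda}\int_0^bf .$$
If $T$ is any of these, then directly from the definitions,
$$(2b)^{-\lambda}\int_0^bf\ \le\ Tf(x)\ \le\ \mathcal C_\lambda f(x)\qquad(0<x<b).\tag{1}$$

The exponent $p$ is *log-Hölder continuous at $0$ and $\infty$* if, for some constants $p_0,p_\infty,K$,
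$$|p(x)-p_0|\le\frac K{\log(1/x)}\quad(0<x<\tfrac12),\qquad |p(x)-p_\infty|\le\frac K{\log(e+x)}\quad(x>0).\tag{LH}$$

**Theorem 1.** *Assume (LH), let $w$ be a weight, and let $T$ be $\mathcal C_\lambda$, $S_\lambda$ or $N_\lambda$. The following are equivalent.*

*(i) There is $M$ such that $\|w\,Tf\|_q\le M\|wf\|_p$ for all $f$.*

*(ii) There is $M$ such that $\tau\|w\chi_{\{Tf>\tau\}}\|_q\le M\|wf\|_p$ for all $f$ and all $\tau>0$.*

*(iii) $w\in A_{p(\cdot),q(\cdot),0}$.*

This contains both main theorems of Cruz-Uribe, Dalmasso, Martín-Reyes and Ortega Salvador [2], with the same hypotheses. Their Theorem 1.6 is the case $T=N_1$, and their Theorem 1.8 is the case $T=\mathcal C_\lambda$ or $S_\lambda$.

### Previous work

For constant exponents, the result for $S_\lambda$ is due to Andersen [1]. The result for $N_1$ is due to Duoandikoetxea, Martín-Reyes and Ombrosi [6].

For variable exponents, the only proof I know is that of [2], which adapts [3]. It first develops $A_\infty$ properties of $w^{p(\cdot)}$ and $\sigma=w^{-p'(\cdot)}$. It then bounds $N_1$ by splitting $f$ at height $\sigma$, decomposing into level sets, and applying a weighted maximal theorem in several cases. Duality gives the bound for $\mathcal C_1$, and a Hedberg-type inequality gives the case $\lambda<1$.

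Several results are related:

- Two-weight criteria for Hardy operators in Banach function spaces [10, 12] involve norms of tails, which would still have to be estimated from (iii).
- For the Hardy–Littlewood maximal operator, Gonçalves, Oikari and Roberts [7] recently gave a weighted criterion, with short proofs of known sufficient conditions. They use sparse domination and the stronger Muckenhoupt condition over all cubes.
- Lerner [11] gave an integral test on the exponent for the unweighted boundedness of that operator.

### What is new

The main contribution is the proof in Section 2. It starts from the definition of the norm and treats all three operators and all $\lambda$ at once. It uses no maximal theorem, $A_\infty$ theory, level-set decomposition, interpolation or Hardy inequality.

The key observation is that (iii) alone, with no regularity of $p$, makes the dyadic blocks of $\mathcal C_\lambda$ decay geometrically away from the diagonal. Condition (LH) is used once, to sum the blocks.

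Remark 1.7 of [2] asks whether (LH) can be weakened. Section 3, which is not needed for Theorem 1, gives the necessary and sufficient condition on $p$. In particular, $\log$ can be replaced by $\log\log$, and this rate is optimal for $\lambda=1$.

The ingredients have precedents. Step 1 below is a norm version of the reverse doubling property of Muckenhoupt weights. Summation over dyadic annuli with such decay is standard for variable Herz spaces [9], where the decay is usually deduced from the boundedness of the maximal operator. The comparison of exponents up to a summable error in Step 3 is a familiar device [4, 8, 13]. Diening and Samko [5] treated variable-exponent Hardy inequalities with power weights by reducing them to convolutions.

## 2. Proof of Theorem 1

We use three standard facts, for $r\in\{p,q,p',q'\}$.

**(A)** $\|h\|_r\le1$ if and only if $\int h^r\le1$.

**(B)** If $\int_Eh^r\le1$ and $r\le s$ a.e. on $E$ for a constant $s$, then $\|h\chi_E\|_r^s\le\int_Eh^r$.

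**(C)** $\|h\|_r\le\sup\{\int hg:\|g\|_{r'}\le1\}\le2\|h\|_r$.

For completeness, here are the proofs. Fact (A) is monotone convergence. For (B), let $m=\int_Eh^r$. If $m>0$, then $\int_E(h/m^{1/s})^r\le m^{-1}\int_Eh^r=1$, and the case $m=0$ is trivial. The upper bound in (C) follows from Young's inequality $hg\le h^r+g^{r'}$ and homogeneity. For the lower bound, if $\|h\|_r=1$, then $\int h^r=1$ by (A) and (B), and we take $g=h^{r-1}$. Scaling and truncation give the general case, including $\|h\|_r=\infty$.

**(i) ⇒ (ii).** This follows from $\tau\chi_{\{Tf>\tau\}}\le Tf$.

**(ii) ⇒ (iii).** This is the usual testing argument. Let $\|f\|_p\le1$ and $0<\tau<(2b)^{-\lambda}\int_0^bf/w$. By (1), $T(f/w)>\tau$ on $(0,b)$, so $\tau\|w\chi_{(0,b)}\|_q\le M$. Taking the supremum over $\tau$ and $f$ and using (C), we get $[w]\le2^\lambda M$.

**(iii) ⇒ (i).** For $k\in\mathbb Z$, let $I_k=(2^{k-1},2^k)$ and
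$$U_k=\|w\chi_{(0,2^k)}\|_q,\quad V_k=\|w^{-1}\chi_{(0,2^k)}\|_{p'},\quad u_k=\|w\chi_{I_k}\|_q,\quad v_k=\|w^{-1}\chi_{I_k}\|_{p'}.$$
These numbers are positive. They are finite because $U_kV_k\le[w]2^{k\lambda}$.

*Step 1: $U_k$ and $V_k$ grow geometrically.* The exponents $\lambda q$ and $\lambda p'$ are conjugate, so Young's inequality gives
$$(u_kv_k)^{-1/\lambda}=\Big(\frac w{u_k}\Big)^{1/\lambda}\Big(\frac{w^{-1}}{v_k}\Big)^{1/\lambda}\le\Big(\frac w{u_k}\Big)^{q}+\Big(\frac{w^{-1}}{v_k}\Big)^{p'}.$$
Integrating over $I_k$, we get $2^{k-1}(u_kv_k)^{-1/\lambda}\le2$. Hence
$$u_kv_k\ge\frac{2^{k\lambda}}4\ge\frac{U_kV_k}{4[w]}.$$
The ratios $u_k/U_k$ and $v_k/V_k$ are at most $1$, so each is at least $1/(4[w])$.

Let $s=\max(\sup q,\sup p')$. By (B) and (A),
$$\Big(\frac{U_{k-1}}{U_k}\Big)^s+\Big(\frac{u_k}{U_k}\Big)^s\le\int_0^{2^{k-1}}\Big(\frac w{U_k}\Big)^q+\int_{I_k}\Big(\frac w{U_k}\Big)^q\le1 .$$
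Thus $U_{k-1}\le\theta U_k$, where $\theta=\big(1-(4[w])^{-s}\big)^{1/s}\in(0,1)$. In the same way, $V_{k-1}\le\theta V_k$. With $\ell=\max(j,k)$, it follows that
$$U_kV_j\le\theta^{|j-k|}U_\ell V_\ell\le[w]\,\theta^{|j-k|}\,2^{\ell\lambda}.\tag{2}$$

*Step 2: reduction to a double series.* By (1) and (C), it suffices to bound $\int gw\,\mathcal C_\lambda(f/w)$ uniformly for $\|f\|_p\le1$ and $\|g\|_{q'}\le1$. Put $F_j=\|f\chi_{I_j}\|_p$ and $G_k=\|g\chi_{I_k}\|_{q'}$. On $I_k\times I_j$, the kernel of $\mathcal C_\lambda$ is at most $2\cdot2^{-\ell\lambda}$. By (C),
$$\int_{I_k}gw\le2G_kU_k,\qquad\int_{I_j}f/w\le2F_jV_j .$$
So (2) gives
$$\int gw\,\mathcal C_\lambda(f/w)\le8[w]\sum_{j,k\in\mathbb Z}\theta^{|j-k|}F_jG_k.\tag{3}$$

*Step 3: summation.* Let $\Theta=\sum_{i\in\mathbb Z}\theta^{|i|}$. If $jk\le0$, then $|j-k|=|j|+|k|$. Since $F_jG_k\le1$, these terms contribute at most $\Theta^2$ to the sum in (3).

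For the other terms, put $\mu_j=\int_{I_j}f^p$ and $\nu_k=\int_{I_k}g^{q'}$, so that $\sum\mu_j\le1$ and $\sum\nu_k\le1$. Let $s_j=\operatorname{ess\,sup}_{I_j}p$, $t_k=\operatorname{ess\,sup}_{I_k}q'$, and
$$d_{jk}=\Big(1-\frac1{s_j}-\frac1{t_k}\Big)_+=\operatorname*{ess\,sup}_{x\in I_k,\ y\in I_j}\Big(\frac1{q(x)}-\frac1{p(y)}\Big)_+.\tag{4}$$
By (B),
$$F_jG_k\le m^{1/s_j+1/t_k}\le m^{1-d_{jk}}\qquad\text{whenever }\max(\mu_j,\nu_k)\le m\le1.\tag{5}$$

Now we use (LH). On $I_k$ it gives $|p-p_0|\le3K/|k|$ if $k<0$, and $|p-p_\infty|\le3K/k$ if $k>0$. Since $1/q(x)-1/p(y)\le|p(x)-p(y)|$, we obtain
$$d_{jk}\le\frac{6K}{\min(|j|,|k|)}\qquad(jk>0).$$
Take $m=\max(\mu_j,\nu_k,2^{-|j|},2^{-|k|})$ in (5). Then $m^{-d_{jk}}\le2^{6K}$, so
$$F_jG_k\le2^{6K}\big(\mu_j+\nu_k+2^{-|j|}+2^{-|k|}\big)\qquad(jk>0).$$
The four sequences on the right have sums at most $1,1,3,3$. Hence the terms with $jk>0$ contribute at most $8\cdot2^{6K}\Theta$. This proves (i), with
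$$M=8[w]\big(\Theta^2+2^{6K+3}\Theta\big).\qquad\blacksquare$$

**Remarks.**

1. The operator $\mathcal C_\lambda$ is the sum of the Hardy operator $x^{-\lambda}\int_0^xf$ and its adjoint. So, as in [2], Theorem 1 immediately gives [2, Theorem 1.10] on this pair of operators.

2. The proof works on $\mathbb R^n$. Replace $x,y$ by $|x|^n,|y|^n$ in the kernels, $(0,b)$ by $\{|x|^n<b\}$, and $I_k$ by $\{2^{k-1}<|x|^n<2^k\}$. Then $|I_k|$ is multiplied by the volume of the unit ball, and only the constants change. This gives [2, Theorem 1.12]. The bound for the left side of (3) gives the weighted Hilbert inequality of [2, Theorem 1.13].

## 3. The exact condition on the exponent

We now drop (LH) and keep the other standing assumptions. The numbers $d_{jk}\in[0,1)$ in (4) depend only on $p$ and $\lambda$. We use the convention $z^{1/0}=0$ for $0\le z<1$. The following condition is modelled on Nekvinda's criterion for variable sequence spaces [13].

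**Theorem 2.** *Let $T$ be $\mathcal C_\lambda$, $S_\lambda$ or $N_\lambda$. Statements (i)–(iii) of Theorem 1 are equivalent for every weight $w$ if and only if*
$$\text{for every }\eta\in(0,1)\text{ there is }c\in(0,1)\text{ such that}\quad\sum_{j,k\in\mathbb Z}\big(c\,\eta^{|j-k|}\big)^{1/d_{jk}}<\infty.\tag{D}$$

**Proof of sufficiency.** The implications (i) ⇒ (ii) ⇒ (iii) and the estimates (3) and (5) did not use (LH). Assume (iii), apply (D) with $\eta=\sqrt\theta$, and let $e_{jk}$ denote the terms of the series. Taking $m=\max(\mu_j,\nu_k,e_{jk})$ in (5) gives $F_jG_k\le c^{-1}\eta^{-|j-k|}m$. So the sum in (3) is at most
$$c^{-1}\sum_{j,k}\eta^{|j-k|}(\mu_j+\nu_k+e_{jk}),$$
which is bounded independently of $f$ and $g$.

**Proof of necessity.** Assume that (iii) implies (i) for every weight.

*The test weights.* For each $k$, choose disjoint sets $X_k,Y_k\subset I_k$ of positive measure such that
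$$\frac1{q'}\le\frac1{t_k}+\frac1{1+|k|}\ \text{ on }X_k,\qquad\frac1p\le\frac1{s_k}+\frac1{1+|k|}\ \text{ on }Y_k.\tag{6}$$
This is possible because any two sets of positive Lebesgue measure have disjoint subsets of positive measure. For $0<a<\lambda$, define $w=w_a$ on $I_k$ by
$$w=\begin{cases}2^{ka}\,|X_k|^{-1/q}&\text{on }X_k,\\ 2^{k(a-\lambda)}\,|Y_k|^{1/p'}&\text{on }Y_k,\\ 2^{k(a-1/q)}&\text{elsewhere.}\end{cases}$$
Since $|X_k|,|Y_k|\le2^k$ and $1/q+1/p'=\lambda$, we have $w\le2^{k(a-1/q)}$ on $I_k\setminus X_k$ and $w\ge2^{k(a-1/q)}$ on $I_k\setminus Y_k$. Therefore
$$\int_{I_k}(2^{-ka}w)^q\le2,\qquad\int_{I_k}\big(2^{k(a-\lambda)}w^{-1}\big)^{p'}\le2 .$$
Thus $u_k\le2\cdot2^{ka}$ and $v_k\le2\cdot2^{k(\lambda-a)}$. By the triangle inequality and summation of two geometric series, $\sup_k2^{-k\lambda}U_kV_k<\infty$. Hence $[w_a]<\infty$.

Given $\eta\in(0,1)$, choose $\varepsilon\in(0,\lambda)$ with $\eta\le2^{-2\varepsilon}$. Let $M$ be a constant for which (i) holds for both $w_\varepsilon$ and $w_{\lambda-\varepsilon}$. Put $c=1/(256M+2)$.

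*Testing one diagonal.* Fix $i\in\mathbb Z$, and write $k=j+i$ from now on. Use $w=w_a$, with $a=\lambda-\varepsilon$ if $i\ge0$ and $a=\varepsilon$ if $i<0$. In both cases,
$$ka+j(\lambda-a)-\lambda\max(j,k)=-\varepsilon|i|.\tag{7}$$
Given numbers $m_j\ge0$ with $\sum m_j=1$, set
$$f=\sum_j\Big(\frac{\max(m_j,2^{-|j|})}{|Y_j|}\Big)^{1/p}\chi_{Y_j},\qquad g=\sum_j\Big(\frac{\max(m_j,2^{-|k|})}{|X_k|}\Big)^{1/q'}\chi_{X_k}.$$
Then $\int f^p\le4$ and $\int g^{q'}\le4$, so $\|f\|_p\le4$ and $\|g\|_{q'}\le4$. By (6),
$$\int_{Y_j}f/w\ge\tfrac12\,2^{j(\lambda-a)}m_j^{1/s_j},\qquad\int_{X_k}gw\ge\tfrac12\,2^{ka}m_j^{1/t_k}.$$
By (1), $T(f/w)\ge\frac12\,2^{-\lambda\max(j,k)}\int_{Y_j}f/w$ on $X_k$. Combining these bounds with (7), (C) and (i), we get
$$\tfrac18\,2^{-\varepsilon|i|}\sum_jm_j^{1/s_j+1/t_k}\le\int gw\,T(f/w)\le32M .$$
Hence
$$\sum_jm_j^{1/s_j+1/t_k}<B:=c^{-1}2^{\varepsilon|i|}.\tag{8}$$

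We claim that $\sum_jB^{-1/d_{jk}}\le1$. Otherwise we could choose $0\le m_j\le B^{-1/d_{jk}}$ with $\sum m_j=1$. Whenever $m_j>0$, we would have $d_{jk}>0$ and
$$m_j^{1/s_j+1/t_k}=m_j^{1-d_{jk}}\ge Bm_j .$$
Summing over $j$ contradicts (8), which proves the claim.

Finally, $c\eta^{|i|}\le2^{-\varepsilon|i|}B^{-1}$ and $d_{jk}<1$. So the claim gives
$$\sum_j\big(c\eta^{|i|}\big)^{1/d_{j,j+i}}\le2^{-\varepsilon|i|}.$$
Summing over $i$ proves (D). $\blacksquare$

**Corollary 3.**

*(a) Theorem 1 remains true if (LH) is replaced by*
$$p(x)-p_0=O\Big(\frac1{\log\log(1/x)}\Big)\quad(x\to0),\qquad p(x)-p_\infty=O\Big(\frac1{\log\log x}\Big)\quad(x\to\infty).$$

*(b) For $\lambda=1$ this rate is optimal. Let $0<\delta_j\le1$ with $\delta_j\log j\to\infty$. Put $p=2+\delta_j$ on $I_j$ for even $j\ge2$, and $p=2$ elsewhere. Then there is a weight satisfying (iii) for which (i) fails.*

*(c) For $\lambda<1$, Theorem 1 holds whenever $p$ has limits at $0$ and at $\infty$.*

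**Proof.** (a) Since $p$ is bounded, there is $L>0$ such that $d_{jk}\le L/\log(2+\min(|j|,|k|))$ whenever $jk>0$. Take $c=e^{-2L}$. The terms of (D) with $jk>0$ are then at most $\eta^{|j-k|}(2+\min(|j|,|k|))^{-2}$. Those with $jk\le0$ are at most $\eta^{|j|+|k|}$. Both bounds are summable.

(b) For even $j\ge2$, we have $d_{j,j+1}=\frac12-\frac1{2+\delta_j}\ge\delta_j/6$. For any $c,\eta\in(0,1)$, the corresponding term of (D) is at least $(c\eta)^{6/\delta_j}$, which exceeds $1/j$ for large $j$. So the series diverges.

(c) We have $1/q(x)-1/p(y)=1/p(x)-1/p(y)-(1-\lambda)$. Hence there is $R>0$ such that $d_{jk}=0$ if $j,k>R$ or $j,k<-R$. All other pairs satisfy $|j-k|\ge|j|+|k|-2R$, so (D) holds. $\blacksquare$

## References

[1] K. F. Andersen, *Weighted inequalities for the Stieltjes transformation and Hilbert's double series*, Proc. Roy. Soc. Edinburgh Sect. A 86 (1980), 75–84.

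[2] D. Cruz-Uribe, E. Dalmasso, F. J. Martín-Reyes and P. Ortega Salvador, *The Calderón operator and the Stieltjes transform on variable Lebesgue spaces with weights*, arXiv:1901.07472.

[3] D. Cruz-Uribe, A. Fiorenza and C. J. Neugebauer, *Weighted norm inequalities for the maximal operator on variable Lebesgue spaces*, J. Math. Anal. Appl. 394 (2012), 744–760.

[4] L. Diening, P. Harjulehto, P. Hästö and M. Růžička, *Lebesgue and Sobolev Spaces with Variable Exponents*, Lecture Notes in Math. 2017, Springer, 2011.

[5] L. Diening and S. Samko, *Hardy inequality in variable exponent Lebesgue spaces*, Fract. Calc. Appl. Anal. 10 (2007), 1–18.

[6] J. Duoandikoetxea, F. J. Martín-Reyes and S. Ombrosi, *Calderón weights as Muckenhoupt weights*, Indiana Univ. Math. J. 62 (2013), 891–910.

[7] F. Gonçalves, T. Oikari and T. Roberts, *An $A_1$ characterization of the boundedness of the maximal function on weighted variable Lebesgue spaces*, arXiv:2611.33058.

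[8] P. Hästö, *Local-to-global results in variable exponent spaces*, Math. Res. Lett. 16 (2009), 263–278.

[9] M. Izuki, *Fractional integrals on Herz–Morrey spaces with variable exponent*, Hiroshima Math. J. 40 (2010), 343–355.

[10] T. S. Kopaliani, *On some structural properties of Banach function spaces and boundedness of certain integral operators*, Czechoslovak Math. J. 54 (2004), 791–805.

[11] A. K. Lerner, *An integral test for the maximal operator on variable Lebesgue spaces*, arXiv:2611.39868.

[12] E. Lomakina and V. Stepanov, *On the Hardy-type integral operators in Banach function spaces*, Publ. Mat. 42 (1998), 165–194.

[13] A. Nekvinda, *Equivalence of $\ell^{\{p_n\}}$ norms and shift operators*, Math. Inequal. Appl. 5 (2002), 711–723.
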